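\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathbb K}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\ord}{ord}

\title{Superintegrable Systems of Arbitrary Order\\ in Liouville Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all classical two-dimensional systems that admit orthogonal
separation of variables and have one more integral polynomial in the
momenta. The surface, the separable coordinates, the potential and the
order of the integral are all arbitrary. There are four explicit classes.
For quadratic integrals it is known that every superintegrable system is
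obtained from a space of constant curvature by coupling constant
metamorphosis. We show that for separable systems this remains true in all
orders with exactly one family of exceptions, which contains deformations
of the fourth Darboux space.
\end{abstract}

\section{Introduction}

Koenigs \cite{Koenigs} determined the surfaces whose geodesic flow has two
quadratic integrals besides the energy. Kalnins, Kress, Miller and
Winternitz \cite{KKW,KKMW} found the quadratically superintegrable
potentials in the four Darboux spaces of revolution on his list. They
observed that each is obtained from a system in the plane or on the sphere
by coupling constant metamorphosis \cite{HGDR,BKM}. This was later shown to
be a general property of quadratic superintegrability in two dimensions
\cite{KKM,KKMP}.

Work on integrals of higher order has mostly kept one quadratic integral,
and has fixed the space or the form of the system in advance; see the
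review \cite{MPW}. Cartesian coordinates in the plane are treated in
\cite{Gravel,Marq,GKNN,GT}, polar coordinates in spaces of constant
curvature in \cite{TTW,PW,EWY,GG}, central potentials on surfaces of
revolution in \cite{Perlick}, and free motion on such surfaces in
\cite{MS,Valent,DMPS}. Examples have also been produced from addition
theorems for the separated equations \cite{Tsiganov,KMP}. These
constructions leave open which systems exist on an arbitrary surface, and
whether they still come from constant curvature.

We answer both questions for systems with a quadratic integral. On a
Riemannian surface such a system can be written, near a generic point, in
the Liouville form
\begin{equation}\label{H}
H=\frac{p_x^2+p_y^2+U}{\lambda},\qquad
\lambda=\lambda_1(x)+\lambda_2(y)\neq0,\qquad U=U_1(x)+U_2(y),
\end{equation}
with the integral $L=p_x^2+U_1-\lambda_1H$. Everything below is local. The
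functions are analytic and may be complex. We call (\ref{H})
{\em superintegrable} if it has an integral that is polynomial in the
momenta and functionally independent of $H$ and $L$. The system is
determined by the function $E\lambda-U$, where $E$ is an indeterminate.

In the following list $a,b,c,\Omega$ are polynomials in $E$ of degree at
most one, $k\ne0$ and the $n_j$ are rational numbers, and $\mu_j,e_j$ are
complex numbers. Sums are finite, and an equation $x=\dots$ with nonconstant
right side defines $\xi(x)$ or $v(x)$ implicitly.

\begin{theorem}\label{T1}
The system (\ref{H}) is superintegrable if and only if, after translating
$x$ and $y$ and multiplying them by a common constant,
$$
E\lambda-U=u_1(x)-u_2(iy),
$$
where $u_1$ and $u_2$ belong to the same one of the four classes below.
Their forms and parameters are chosen independently, except where stated.
\begin{itemize}
\item[{\bf [A]}] $u=P(t)/d(t)$, where $t(x)$ is a nonconstant solution of
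$t'^2=d(t)$. Here $d$ and $P$ are polynomials of degree at most four, common
to $u_1$ and $u_2$. The coefficients of $d$ are constant and those of $P$
have degree at most one in $E$.
\item[{\bf [B]}] One of
\begin{align*}
&{\rm B1}:\quad u=(a+b\cosh kx)/\sinh^2kx,\\
&{\rm B2}:\quad u=ae^{kx}+be^{2kx},\\
&{\rm B3}:\quad u=a/\xi^2,\qquad
   x=n_0\log\xi+\textstyle\sum_jn_j\arsinh(\mu_j\xi).
\end{align*}
\item[{\bf [C]}] With $\Omega\neq0$ common to $u_1$ and $u_2$, one of
\begin{align*}
&{\rm C1}:\quad u=\Omega k^2x^2+b/x^2+c,\\
&{\rm C2}:\quad u=\Omega k^2x^2+bx+c,\\
&{\rm C3}:\quad u=\Omega v+c,\qquad x=\textstyle\sum_jn_j\sqrt{v+e_j}.
\end{align*}
\item[{\bf [D]}] $u=av+c$, where, with constant polynomials $P_0,P_j$,
$$
x=P_0(v)+\sum_j\frac1{\sqrt{v+e_j}}\,P_j\Bigl(\frac1{v+e_j}\Bigr).
$$
\end{itemize}
\end{theorem}

To state the second result, let $\lambda_0$ be the sum of a function of $x$
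and a function of $y$, and suppose that
\begin{equation}\label{CCM}
H_\alpha=\frac{p_x^2+p_y^2+U-\alpha\lambda}{\lambda_0}
\end{equation}
is superintegrable for generic $\alpha$. The equations $H_\alpha=0$ and
$H=\alpha$ are the same. Coupling constant metamorphosis, in the form that
keeps the separable coordinates \cite{BKM}, is the passage from $H_\alpha$
to $H$. We say that $H$ {\em comes from constant curvature} if $\lambda_0$
can be chosen so that $\lambda_0(dx^2+dy^2)$ has constant curvature.

\begin{theorem}\label{T2}
A superintegrable system (\ref{H}) fails to come from constant curvature
exactly when it is in class {\bf [B]} and neither $u_1$ nor $u_2$ has the
form {\rm B1} or {\rm B2}. There are such systems with a positive definite
metric, a nonconstant potential and an integral of order at most five.
\end{theorem}

Class {\bf [A]} goes back to Koenigs. Functions of the kinds that occur in
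{\bf [B]}, {\bf [C]} and {\bf [D]}, and the use of ladder functions to
build integrals from them, can be found in the papers cited above; for the
implicit ones see especially \cite{Marq,GKNN,GT,GG,Valent}. Our contribution
is the proof that the list is complete, and Theorem~\ref{T2}.

The argument has the following pattern.
\begin{enumerate}
\item We show that the orbits with given values of $H$ and $L$ are
parametrised by an algebraic curve of genus at most one. Genus one gives
class {\bf [A]}, and genus zero gives an eigenvalue problem in each variable
(Section~\ref{s:red}).
\item We solve the eigenvalue problem (Section~\ref{s:one}).
\item We construct the integrals (Section~\ref{s:int}).
\end{enumerate}
The relation to constant curvature is the subject of Section~\ref{s:ccm}.

\section{Reduction to one dimension}\label{s:red}

\subsection{The integrals of motion}

We use $x$, $y$, $E=H$ and $s=L$ as coordinates on phase space, so that
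$$
p_x^2=f:=s+E\lambda_1-U_1,\qquad p_y^2=g:=-s+E\lambda_2-U_2 .
$$
Derivatives in $x$ and $y$ are taken at fixed $E,s$. Let $\M$ be the field
of meromorphic germs in $x,y$, and let $\M_x$, $\M_y$ be the subfields of
germs in one variable. We move the base point to a nearby generic point when
convenient. Put $\F=\C(E,s)$. The ring $\M[p_x,p_y]$ is a free
$\M[E,s]$-module with basis $1,p_x,p_y,p_xp_y$. It carries the commuting
derivations
$$
X_1=p_x\partial_x,\qquad X_2=p_y\partial_y .
$$
The Hamiltonian vector field is $2(X_1+X_2)/\lambda$. So $F$ is an integral
when $X_1F=-X_2F$. In that case $\dot F:=X_1F$ is again an integral, and $F$
is independent of $H$ and $L$ exactly when $\dot F\ne0$. For
$\beta\in\M(E,s)$ we have
\begin{equation}\label{D}
X_1^2(\beta p_x)=(\D_x\beta)\,p_x,\qquad
\D_x=f\partial_x^2+\tfrac32f_x\partial_x+\tfrac12f_{xx},
\end{equation}
and we define $\D_y$ in the same way from $g$.

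Call $x$ {\em ignorable} if $\lambda_1$ and $U_1$ are constant. Call an
irreducible element of $\M[E,s]$ {\em moving} if it is not proportional to
an element of $\C[E,s]$. A moving polynomial cannot divide both of its
derivatives in $x$ and $y$, as one sees by normalising one coefficient to
$1$. If $x$ is not ignorable then $f$ is moving. In that case $f\beta^2$
cannot be independent of $x$ for $0\neq\beta\in\M_x(E,s)$, since it contains
$f$ to an odd power.

The goal of this section is the following reduction.

\begin{proposition}\label{P}
Let (\ref{H}) be superintegrable, with $x$ and $y$ not both ignorable. Then
either it is in class {\bf [A]}, or there is $\Omega\in\F$ with these
properties. If $x$ is not ignorable, $\D_x\beta=\Omega\beta$ has a nonzero
solution in $\M_x(E,s)$. If $x$ is ignorable, $\Omega$ is a constant multiple
of $f$. The same holds for $y$, with the same $\Omega$.
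\end{proposition}

We need a standard count (compare \cite{Matveev}). The leading part of a
polynomial integral is a Killing tensor, and the Killing tensors of rank $j$
on a surface form a space of dimension at most $(j+1)(j+2)/2$
\cite{Thompson}. Hence the integrals of order at most $N$ form a space of
dimension $O(N^3)$. It follows that any four polynomial integrals are
algebraically dependent over $\C$. In particular, if $\dot F\neq0$ then
$\F(F,\dot F)$ has transcendence degree one over $\F$, and it is closed
under $X_1$.

\subsection{Ignorable coordinates}

Suppose that $x$ is ignorable and $y$ is not. Then $\partial_x$ acts on the
finite-dimensional space of integrals of order at most $N$, and for large
$N$ the action is not zero.

If it has an eigenvalue $\kappa\ne0$, there is an integral $e^{\kappa x}F_0$
with $F_0\neq0$ independent of $x$. Then $X_2F_0=-\kappa p_xF_0$. The
coefficient $\gamma\in\M_y[E,s,p_x]$ of $p_y$ in $F_0$ is therefore nonzero,
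and $\D_y\gamma=\kappa^2f\gamma$.

Otherwise there is an integral $xF_1+F_0$, with $F_0$ and $F_1\neq0$
independent of $x$. Then $X_2F_1=0$ and $X_2F_0=-p_xF_1$, so the coefficient
$\gamma$ of $p_y$ in $F_0$ satisfies $\D_y\gamma=0$. If $\gamma$ were zero,
$F_1$ would be a nonzero multiple of $p_y$ killed by $X_2$. This is
impossible because $g$ is moving.

In both cases the even or the odd part of $\gamma$ in $p_x$ gives the
solution required in Proposition~\ref{P}. For the rest of this section
neither variable is ignorable.

\subsection{Algebraicity}

\begin{lemma}\label{alg}
There are function fields of algebraic curves $K_x\subset\M_x$ and
$K_y\subset\M_y$, closed under differentiation and containing
$\lambda_1,U_1$ and $\lambda_2,U_2$ respectively, and an integral
$F\in K_xK_y[p_x,p_y]$ with $\dot F\ne0$.
\end{lemma}

\begin{proof}
Take a polynomial integral with $\dot F\neq0$. Its even and odd parts in the
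momenta are integrals, and an odd integral can be squared. So we may assume
$F=A+Dp_xp_y$ with $A,D\in\M[E,s]$. Here $D\ne0$, since otherwise
$A_x=A_y=0$. Let $K\subset\M$ be generated over $\C$ by the $\lambda_j$, the
$U_j$ and the coefficients of $F$ and $\dot F$. We first show that $K$ has
transcendence degree at most two.

Let $\delta$ be any $\C$-derivation of $\M$. Extend it to $\M(p_x,p_y)$ by
$\delta E=\delta s=0$, and put $\eta=\delta F/\dot F$. Then
$\delta G=\eta\dot G$ for all $G\in\F(F,\dot F)$, because this field is
algebraic over $\F(F)$. We claim that $p_xp_y\eta$ is a polynomial of degree
at most one in the momenta. Note that $p_xp_y\delta$ preserves
$\M[p_x,p_y]$. Let $\pi$ be a prime of this ring.

{\em Suppose $\pi$ lies over a moving polynomial $h$.} Then $X_1\pi$ and
$X_2\pi$ are not both divisible by $\pi$. For $\pi=p_x$ this holds because
$X_1p_x=f_x/2$, and likewise for $p_y$. For other $\pi$, divisibility would
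imply that $h$ divides $h_x$ and $h_y$. The valuation $\ord_\pi$ is trivial
on $\F$. If it is trivial on $\F(F,\dot F)$, put $\tau=F$. If not, let $\tau$
be a local parameter of the place it defines on this field. In both cases
$\dot\tau$ is a unit at $\pi$. Indeed it is regular, and if it vanished it
would be divisible by $\tau$. Then $X_1\tau/\tau$ and $X_2\tau/\tau$ would
be regular, and $\pi$ would divide $X_1\pi$ and $X_2\pi$. Hence
$p_xp_y\eta=p_xp_y\,\delta\tau/\dot\tau$ is regular at $\pi$.

{\em Suppose $\pi$ lies over a curve defined over $\C$.} We treat the line
at infinity of the $(E,s)$-plane, where $\ord$ is minus the degree in the
momenta, at the same time. Let $e\in\F$ be a coordinate along the curve and
$\epsilon$ a local equation for it; at infinity take $s=\epsilon^{-2}$ and
$E=e\epsilon^{-2}$. Expand $F=\sum F_j\epsilon^j$, with coefficients
algebraic over $\M(e)$. The derivations $\partial_x,\partial_y,\delta$ act
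term by term. A coefficient killed by $\partial_x$ and $\partial_y$ is
algebraic over $\C(e)$, so it is killed by $\delta$. Since
$\ord p_x=\ord p_y$ and $\dot F=p_xF_x=-p_yF_y$, we get
$$
\ord\delta F\ \geq\ \min(\ord F_x,\ord F_y)=\ord\dot F-\ord p_x .
$$
Thus $\eta$ is regular at $\pi$ if the curve is finite, and $\eta$ has
degree at most $-1$ at infinity. This proves the claim.

As $\eta$ is odd in the momenta, $\eta=m_1/p_x-m_2/p_y$ with
$m_1,m_2\in\M$. So $\delta_0=\delta-m_1\partial_x-m_2\partial_y$ kills $F$,
and hence $\dot F$. It therefore kills $A$ and $D^2fg$. The distinct primes
$f$ and $g$ occur in $D^2fg$ to odd powers, so $f$ divides $\delta_0f$ and
$g$ divides $\delta_0g$. Comparing coefficients of $s$ gives
$\delta_0f=\delta_0g=0$. It follows that $\delta_0$ vanishes on $K$. Every
derivation of $K$ into $\M$ extends to $\M$, so all of them are combinations
of $\partial_x$ and $\partial_y$. Thus $K$ has transcendence degree at most
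two.

Choose nonconstant $z_1\in\{\lambda_1,U_1\}$ and
$z_2\in\{\lambda_2,U_2\}$. Then $K$ is algebraic over $\C(z_1,z_2)$. So is
$z_1'$, because $\dot F=p_xz_1'\,\partial F/\partial z_1$. A function of $x$
that is algebraic over $\C(z_1,z_2)$ is algebraic over $\C(z_1)$. We can
therefore take $K_x=\C(\lambda_1,U_1,z_1')$, and similarly $K_y$. Finally,
the conjugates of $F$ over $K_xK_y$ are polynomial integrals. Their
elementary symmetric functions lie in $K_xK_y[p_x,p_y]$. They are not all
killed by $X_1$, since $F$ is not. Replace $F$ by one that is not.
\end{proof}

\subsection{The curve of orbits}

Let $B_1,B_2$ be the smooth projective curves over $\C$ with function fields
$K_x,K_y$. Over $\F$, let $\Gamma_1\to B_1$ and $\Gamma_2\to B_2$ be the
double covers $p_x^2=f$ and $p_y^2=g$. They are geometrically irreducible,
since $f$ and $g$ have simple zeros. Let $\Gamma$ be the smooth projective
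curve with function field $\F(F,\dot F)$, and put $d\theta=dF/\dot F$. By
Lemma~\ref{alg} there is a dominant rational map
\begin{equation}\label{Phi}
\Phi:\Gamma_1\times\Gamma_2\dashrightarrow\Gamma,\qquad
\Phi^*d\theta=\frac{dx}{p_x}-\frac{dy}{p_y}.
\end{equation}
We now work over the algebraic closure $\bar\F$. The form on the right of
(\ref{Phi}) vanishes at only finitely many points, while every fibre of
$\Phi$ contains a curve. So $d\theta$ has no zeros. Its divisor has degree
twice the genus minus two, and this leaves three cases.

\medskip\noindent{\em Genus zero, two simple poles.} The residues are
$\pm1/\omega$, with $\Omega=\omega^2\in\F$. There is a function $Z\ne0$ on
$\Gamma$ with $\dot Z=\omega Z$. Restrict $Z\circ\Phi$ to a general copy of
$\Gamma_1$. The coefficient $\beta$ of $p_x$ in this restriction is nonzero,
and $\D_x\beta=\Omega\beta$ by (\ref{D}). The equation is defined over $\F$.
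So a component of $\beta$ in a basis of $\bar\F$ over $\F$ is a nonzero
solution in $\M_x(E,s)$. The same applies to $y$.

\medskip\noindent{\em Genus zero, one double pole.} There is a function $Z$
with $\dot Z=1$, and the same argument applies with $\Omega=0$.

\medskip\noindent{\em Genus one.} We show that the system is in class
{\bf [A]}. Choose an origin on $\Gamma$. A rational map from a product of
curves to an elliptic curve is a morphism of the form
$\Phi=\psi_1-\psi_2$, with $\psi_j:\Gamma_j\to\Gamma$. By (\ref{Phi}),
$\psi_1^*d\theta=dx/p_x$. Hence $\psi_1$ carries the involution
$p_x\to-p_x$ to an involution $w\to w_0-w$ of $\Gamma$. It therefore
descends to a nonconstant map $\zeta:B_1\to\mathbb P^1$, and
\begin{equation}\label{quartic}
\frac{dx^2}{f}=\frac{d\zeta^2}{\tilde Q(\zeta)},\qquad
\tilde Q\in\bar\F[\zeta],\quad\deg\tilde Q\le4 .
\end{equation}

Let $w_1\in\Gamma$ be a pole of $F$. Each component of $\Phi^{-1}(w_1)$
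dominates both factors. Now $F$ is a polynomial in $E,s,p_x,p_y$ with
coefficients in $K_xK_y$, so its poles lie over a curve in $B_1\times B_2$
that is defined over $\C$. Thus the image $Y$ of $\Phi^{-1}(w_1)$ in
$B_1\times B_2$ has all its components defined over $\C$.

Let $q\in\Gamma_2$ lie over a $\C$-point of $B_2$. Then
$\psi_1^{-1}(w_1+\psi_2(q))$ lies over $\C$-points of $B_1$, and its image
in $B_1$ is a whole fibre of $\zeta$. So infinitely many fibres of $\zeta$
consist of $\C$-points. The difference of two of them is the divisor of a
function $t\in K_x$, and $\zeta$ is a M\"obius function of $t$. Equation
(\ref{quartic}) becomes $t'^2f=Q(t)$ with $\deg Q\le4$. Evaluation at five
values of $x$ shows that the coefficients of $Q$ have degree at most one in
$E,s$. Writing $Q=s\,d+P$, we obtain
$$
t'^2=d(t),\qquad f=s+P(t)/d(t).
$$

On $\Phi^{-1}(w_1)$ we have $dx/p_x=dy/p_y$. So $g\,dx^2=f\,dy^2$ holds on
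$Y$, identically in $E$ and $s$. The coefficient of $s$ gives $dy^2=-dx^2$,
and then $g=-f$ on $Y$. A local branch of $Y$ turns $t$ into a function
$t_2$ of $y$ with
$$
(dt_2/dy)^2=-d(t_2),\qquad g=-s-P(t_2)/d(t_2).
$$
Since $E\lambda-U=f+g$, this is class {\bf [A]}. Proposition~\ref{P} is
proved.

\section{The one-dimensional problems}\label{s:one}

In this section we write $p=p_x$ and $\D=\D_x$, and a prime denotes
$\partial_x$. The problem in $y$ has the same form, because $\D_y$ is the
operator (\ref{D}) for the function $-g=s-E\lambda_2+U_2$ in the variable
$iy$.

\begin{proposition}\label{one}
Suppose that $x$ is not ignorable, that $\Omega\in\F$, and that
$\D\beta=\Omega\beta$ for some nonzero $\beta\in\M_x(E,s)$. Then, after a
translation of $x$, one of the following holds.
\begin{itemize}
\item[(i)] $\Omega=\kappa^2\sigma$ with $\kappa\in\C\setminus\{0\}$ and
$\sigma=s+c$, and $f=\sigma+u(\kappa x)$ with $u$ in class {\bf [B]}.
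\item[(ii)] $\Omega$ is a nonzero polynomial in $E$ of degree at most one,
and $f=s+u(x)$ with $u$ in class {\bf [C]} for this $\Omega$.
\item[(iii)] $\Omega=0$, and $f=s+u(x)$ with $u$ in class {\bf [D]}.
\end{itemize}
\end{proposition}

\subsection{A Pell equation}

Suppose $\beta$ has a pole of order $m\geq1$ along a moving polynomial $h$.
If $h\neq f$, then $\D\beta$ has a pole of order $m+2$. If $h=f$, it has a
pole of order $m+1$, since the leading coefficient contains the factor
$m(m-\frac12)$. Both are impossible. So, after multiplying by an element of
$\F$, we may assume that $\beta$ is a polynomial with no nonconstant factor
in $\C[E,s]$. The denominator of $\Omega$ must divide $\beta$, so $\Omega$
is a polynomial. Its degree is at most one.

Pass to homogeneous coordinates on the projective $(E,s)$-plane. Then $f$
and $\Omega$ are linear forms, and $\beta$ is a form of some degree $m$ that
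vanishes on no curve defined over $\C$. Put
\begin{equation}\label{pell}
\alpha=f\beta'+\tfrac12f'\beta,\qquad N=\alpha^2-\Omega f\beta^2 .
\end{equation}
Then $\alpha'=\Omega\beta$, and so $N'=0$. Thus $N$ is a form of degree
$2m+2$ with constant coefficients. It is nonzero because $f$ is moving. We
distinguish two cases, according to whether the lines $f=0$, for varying
$x$, have a common point.

\subsection{Lines with no common point}

The form $N$ has an irreducible factor not proportional to $\Omega$. For if
$N$ were a multiple of $\Omega^{2m+2}$, then (\ref{pell}) would show that
$\Omega$ divides $\alpha$, and then $\beta$. Let $\mathcal N$ be the curve
defined by this factor. On $\mathcal N$ we have $\Omega f=(\alpha/\beta)^2$
if $\Omega\ne0$. If $\Omega=0$ we have $\alpha=0$, so that $f\beta^2$ is
independent of $x$. In both cases a zero of $f$ on $\mathcal N$ that moves
with $x$ has even order. All the zeros move, since the lines have no common
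point.

So the line $f=0$ is a general tangent of $\mathcal N$, and it is tangent
wherever it meets $\mathcal N$. In characteristic zero a general tangent of
a plane curve has a single point of contact, of multiplicity two. Hence
$\mathcal N$ is a conic.

Identify the plane with the space of quadratic polynomials $Q$, so that
$\mathcal N$ consists of the squares. Its tangent lines are given by
$Q(t)=0$. Therefore
$$
f=Q(t)/d(t)
$$
for a nonconstant function $t(x)$, where the quadratic $d$ is the
coefficient of $s$ in $Q$.

Now put $Q=(t-r)^2$. Then $\beta$ and $\Omega$ become polynomials in $r$.
As $\Omega f$ is a square, $\Omega=\omega(r)^2$ with $\deg\omega\le1$; here
$\omega=0$ if $\Omega=0$. For a suitable choice of $\sqrt d$,
$$
\partial_x\log\frac{\beta\,(t-r)}{\sqrt d}=\frac{\alpha}{f\beta}
=\frac{\omega(r)\sqrt{d(t)}}{t-r}.
$$
Compare the poles at $r=t$. We find $nt'=\omega(t)\sqrt{d(t)}$, where
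$n\geq1$ is the multiplicity of this root in $\beta\,(t-r)$. In particular
$\omega\ne0$. Use a M\"obius change of $t$ to send the zero of $\omega$ to
infinity, and rescale $Q$ and $d$. Then
\begin{equation}\label{conic}
t'^2=d(t),\qquad t'^2f=Q(t)=q_2t^2+q_1t+q_0,\qquad\Omega=n^2q_2 .
\end{equation}
Up to an affine change of $t$ and a translation of $x$ there are four
possibilities, shown in Table~\ref{tab}. The first two give case (i) of
Proposition~\ref{one}, and the last two give case (ii).

\begin{table}[ht]
\caption{The solutions of (\ref{conic}). Here $\sigma=s+c$ and $\nu$ is a
nonzero constant.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $t$ & $f-\sigma$ & $q_2$\\ \hline\hline
$\nu^2(t^2-1)$ & $\cosh\nu x$ & $(a+b\cosh\nu x)/\sinh^2\nu x$
 & $\nu^2\sigma$\\
$\nu^2t^2$ & $e^{-\nu x}$ & $ae^{\nu x}+be^{2\nu x}$ & $\nu^2\sigma$\\
$4t$ & $x^2$ & $ax^2+b/x^2$ & $4a$\\
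$1$ & $x$ & $ax^2+bx$ & $a$\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Concurrent lines}

Here $f=\sigma+a\,v(x)$, where $\sigma=s+c$, $a\neq0$ and $v$ is
nonconstant. Complete the linear forms $\sigma,a$ to a basis. The operator
$\D$ does not involve the third form. By looking at the highest power of
this form in $\beta$, we see that $\Omega$ does not involve it either, and
that $\beta$ can be replaced by a solution free of it. Setting $a=1$, we
have
$$
f=\sigma+v,\qquad\Omega=\kappa^2\sigma+\nu,\qquad\beta\in\M_x[\sigma],
$$
with constants $\kappa,\nu$.

\medskip\noindent{\em The case $\Omega\neq0$.} On the conic $w^2=\Omega f$,
with coordinates $\sigma$ and $w$, consider
$$
Z=\frac{\alpha+w\beta}{\alpha-w\beta}.
$$
From (\ref{pell}) we get $\partial_x\log Z=2w/f$. Since $\log Z$ is odd in
$w$, we have $\partial_\sigma\log Z=R/w$ with $R$ rational in $\sigma$. The
form $R\,d\sigma/w$ has simple poles with integer residues. They lie over
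the zeros $e_j$ of $N$ and over $\sigma=\infty$. An odd form has no residue
at a branch point of $w$, so only zeros with $\Omega(e_j)\neq0$ contribute.
Hence
$$
R=n_0\kappa+\sum_jn_j\frac{\sqrt{\Omega(e_j)}\,\sqrt{v+e_j}}{\sigma-e_j},
\qquad n_0,n_j\in\mathbb Z .
$$
The condition $\partial_x(R/w)=\partial_\sigma(2w/f)$ reads
$fR'-\frac12v'R=\kappa^2f-\Omega$. At $\sigma=-v$ it gives
$$
\frac{dx}{dv}=\frac1{2(\nu-\kappa^2v)}
\left(n_0\kappa-\sum_jn_j\frac{\sqrt{\Omega(e_j)}}{\sqrt{v+e_j}}\right).
$$
If $\kappa=0$, rescale $v$ so that $\nu=1$, that is, so that $a=\Omega$.
Integration gives C3. If $\kappa\ne0$, add a constant to $v$ so that
$\nu=0$, and put $v=\xi^{-2}$ and $e_j=\mu_j^2$. Integration gives B3 in the
variable $\kappa x$.

\medskip\noindent{\em The case $\Omega=0$.} Now $\alpha$ is a nonzero
element of $\C[\sigma]$, and $R=\beta/\alpha$ satisfies
$\partial_x(pR)=1/p$. This is $fR'+\frac12v'R=1$, so
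$$
dx/dv=\tfrac12R|_{\sigma=-v}.
$$
At a zero $e_j$ of $\alpha$ the function $1/p$ is regular, so the principal
part of $pR$ is independent of $x$. The principal part of $R$ is then a
constant linear combination of terms
$(\sigma-e_j)^{-l}(v+e_j)^{-l'-1/2}$ with $l\geq1$ and $l'\geq0$. Similarly,
at $\sigma=\infty$ the terms of $pR$ with positive exponents are independent
of $x$. So the polynomial part of $R$ is a polynomial in $\sigma$ and $v$.
Putting $\sigma=-v$, we see that $dx/dv$ is a polynomial in $v$ plus a
combination of the powers $(v+e_j)^{-l-1/2}$ with $l\ge1$. This is class
{\bf [D]}, and Proposition~\ref{one} is proved.

\section{Superintegrability in the four classes}\label{s:int}

We can now prove Theorem~\ref{T1}. Suppose that (\ref{H}) is
superintegrable. If both variables are ignorable, it is in class {\bf [D]}
with $a=0$. Otherwise Proposition~\ref{P} gives class {\bf [A]} or a common
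eigenvalue $\Omega$. The three cases of Proposition~\ref{one} are
distinguished by $\Omega$, so the same case occurs for $f$ and for $-g$. In
case (i) they share $\sigma$ and $\kappa$, and we scale the coordinates so
that $\kappa=1$. An ignorable variable contributes $u=0$ in case (i) and
$u=c$ in case (iii), and it cannot occur in case (ii). Since
$E\lambda-U=f+g$, the condition in Theorem~\ref{T1} is necessary.

For the converse, add to $L$ a polynomial in $H$ of degree at most one, so
that $f=s+u_1(x)$ and $g=-s-u_2(iy)$.

\subsection{Class [A]}

Write $t_1,t_2$ for the two solutions, as functions of $x$ and $y$. Put
$Q=s\,d+P=\sum q_jt^j$ and $w_j=X_jt_j$. Then $w_j^2=Q(t_j)$ and
$X_jw_j=\frac12Q'(t_j)$. The extra integral is the one in Euler's addition
theorem,
$$
F=\left(\frac{w_1+w_2}{t_1-t_2}\right)^2-q_4(t_1+t_2)^2-q_3(t_1+t_2).
$$
Indeed, $(X_1+X_2)F=0$ follows from the identity
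$$
\tfrac12(t_1-t_2)\bigl(Q'(t_1)+Q'(t_2)\bigr)-Q(t_1)+Q(t_2)
=(t_1-t_2)^3\bigl(q_4(t_1+t_2)+\tfrac12q_3\bigr).
$$
The integral $F$ is quadratic in the momenta. Its $p_xp_y$ term is
$2w_1w_2/(t_1-t_2)^2$. This depends on $x$, so $\dot F\neq0$.

\subsection{Classes [B], [C] and [D]}

It suffices to find $\Theta\in\C[E,s]$ and nonzero $\beta\in\M_x[E,s]$,
$\gamma\in\M_y[E,s]$ with $\D_x\beta=\Theta\beta$ and
$\D_y\gamma=\Theta\gamma$. If $\Theta=0$ we also ask that
$\alpha_1=X_1(\beta p_x)$ and $\alpha_2=X_2(\gamma p_y)$ be nonzero. Then
$$
F=\alpha_1\gamma p_y-\alpha_2\beta p_x
$$
is a polynomial integral, and
$\dot F=\Theta\beta\gamma p_xp_y-\alpha_1\alpha_2\neq0$. We construct
$\beta$; the construction of $\gamma$ is the same.

In class {\bf [B]} put $\omega=\sqrt s$, and in class {\bf [C]} put
$\omega=\sqrt\Omega$. The following relations are checked by
differentiation.
\begin{itemize}
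\item For B1, B2, C1 and C2 take $t$ and $Q=t'^2f$ as in Table~\ref{tab}.
Then $\sqrt{q_2}$ is a nonzero rational multiple of $\omega$, and
$$
Z=\sqrt{q_2}\,t'p_x+q_2t+\tfrac12q_1\quad\text{satisfies}\quad
X_1Z=\sqrt{q_2}\,Z.
$$
\item For B3 put $Z_0=\xi(p_x+\omega)$ and
$Z_j=\mu_j\xi p_x+\omega\sqrt{1+\mu_j^2\xi^2}$. Then
\begin{equation}\label{lad}
X_1\log Z_0=\omega\,(\log\xi)',\qquad
X_1\log Z_j=\omega\,(\arsinh\mu_j\xi)'.
\end{equation}
\item For C3 put $Z_j=p_x+\omega\sqrt{v+e_j}$. Then
$X_1\log Z_j=\omega\,(\sqrt{v+e_j})'$.
\end{itemize}
Changing the sign of $\omega$ in a factor changes the sign of its
logarithmic derivative. So for every sufficiently divisible integer $M$,
some product $Z$ of positive powers of these factors satisfies
$X_1Z=M\omega Z$. The coefficient of $p_x$ in $Z$ is nonzero and solves
$\D_x\beta=M^2\omega^2\beta$. Its even or odd part in $\omega$ gives the
required $\beta$, with $\Theta=M^2\omega^2$. If $u_1=0$ we simply take
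$\beta=e^{Mx}$. The same $M$ can be used for both variables.

In class {\bf [D]} take $\Theta=0$. If $a=0$, let $\beta=x$. Otherwise
$p_x^2=\sigma+av$ with $\sigma=s+c$. The form $v^l\,dv/p_x$ has a primitive
equal to $p_x$ times a polynomial in $v$ over $\F$. For the other terms of
$dx/p_x$ we use
$$
\frac{d}{dv}\,\frac{p_x}{\sqrt{v+e}}=\frac{ae-\sigma}{2p_x(v+e)^{3/2}},
$$
divided by $ae-\sigma$ and differentiated repeatedly in $e$. Thus
$X_1(Rp_x)=1$ for some $R\in\M_x(E,s)$ with denominator in $\C[E,s]$.
Clearing the denominator gives $\beta$. This completes the proof of
Theorem~\ref{T1}.

\section{Relationship to constant curvature}\label{s:ccm}

We first recall the Liouville metrics of constant curvature. The metric
$(A(x)+B(y))(dx^2+dy^2)$ has constant curvature $K$ when
$$
(A+B)(A''+B'')-A'^2-B'^2=-2K(A+B)^3 .
$$
If $A$ is nonconstant, this is a linear first order equation for $A'^2$ as a
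function of $A$. Its solution is
\begin{equation}\label{cc}
A'^2=-4K(A+B)^3+C(y)(A+B)^2+2B''(A+B)-B'^2 .
\end{equation}
So $A'^2$ is a polynomial in $A$ of degree at most three, and $A$ extends to
a meromorphic function on $\C$. The same holds for $B$.

\subsection{Systems generated from constant curvature}

In each case we give a $\lambda_0$ that can be added to $E\lambda-U$, with
an arbitrary coefficient, without leaving the class. Theorem~\ref{T1} then
shows that (\ref{CCM}) is superintegrable.

In classes {\bf [C]} and {\bf [D]} take $\lambda_0=1$. In class {\bf [B]},
suppose that $u_1$ has the form B1 or B2. Take $\lambda_0=1/\sinh^2kx$ or
$\lambda_0=e^{kx}$; the first metric has constant curvature and the second is
flat. The same applies to $u_2$. Class {\bf [A]} is invariant under M\"obius
changes of $t$, so we can put a root of the binary quartic $d$ at infinity.
Then $P=t\,d$ is allowed, and it gives $\lambda_0=t_1-t_2$. This has constant
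curvature, because (\ref{cc}) is then the Taylor expansion of $d(t_1)$
about $t_2$.

\subsection{The exceptional systems}

It remains to consider two functions of the form B3. Collecting terms, we
may assume that such a function $v=\xi^{-2}$ is defined by $r$ terms
$n_j\arsinh\mu_j\xi$, with $n_j\neq0$ and the $\mu_j^2$ distinct and nonzero.
Then
\begin{equation}\label{form}
dx=-\left(n_0+\sum_{j=1}^r\frac{n_j\mu_j}{\sqrt{v+\mu_j^2}}\right)
\frac{dv}{2v}
\end{equation}
is a meromorphic form on the curve $\mathcal B$ generated by $v$ and the
square roots. Over finite $v$ it has poles only at $v=0$. The residues at
the $2^r$ points over $v=0$ are $-\frac12(n_0\pm n_1\pm\dots\pm n_r)$, and at
least half of them are nonzero. If $n_0\ne0$ it also has a pole at each
point over $v=\infty$.

\begin{lemma}\label{mer}
The function $v(x)$ extends meromorphically to $\C$ only in the following
cases: $r=0$; $r=1$ and $n_0\in\{0,\pm n_1\}$; $r=2$, $n_0=0$ and
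$n_1=\pm n_2$. In each of them $v$ has the form {\rm B1} or {\rm B2}.
\end{lemma}

\begin{proof}
The square roots in (\ref{form}) are linearly independent over $\C(v)$, so
$v$ and $dx/dv$ generate the function field of $\mathcal B$. If $v(x)$ is
meromorphic, it therefore defines a nonconstant holomorphic map
$\C\to\mathcal B$. This map omits the poles of (\ref{form}). By Picard's
theorem there are at most two poles, which leaves the listed cases. Absorb
signs in the $\mu_j$ and write $n$ for the common value of the nonzero
coefficients. Up to a translation of $x$, the function $v$ is then
$$
e^{-2x/n},\qquad\frac{\mu_1^2}{\sinh^2(x/n)},\qquad
e^{-2x/n}+2\mu_1e^{-x/n},\qquad\text{or}\qquad
\frac{\mu_1^2+\mu_2^2+2\mu_1\mu_2\cosh(x/n)}{\sinh^2(x/n)}. \qedhere
$$
\end{proof}

Now let $E\lambda-U=a_1v_1(x)-a_2v_2(iy)$, where neither term has the form
B1 or B2. Then $a_1a_2\neq0$, and by Lemma~\ref{mer} neither $v_1$ nor $v_2$
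is meromorphic on $\C$. Suppose that $H$ comes from constant curvature, with
$\lambda_0=A(x)+B(y)$. Choose a generic $\alpha$ and apply Theorem~\ref{T1}
to $H_\alpha$. Writing $E'$ for its energy, we find that
\begin{equation}\label{pencil}
E'\lambda_0+a_1(\alpha)v_1(x)-a_2(\alpha)v_2(iy)
\end{equation}
is on the list.

The functions in {\bf [A]}, B1, B2, C1 and C2 are meromorphic. So the
$x$-part of (\ref{pencil}) has one of the forms B3, C3 or {\bf [D]}. In
these forms the parts with and without $E'$ are affine functions of a single
function of $x$. Hence $A$ is an affine function of $v_1$. But $A$ is
meromorphic, so it is constant. Likewise $B$ is constant.

The forms C3 and {\bf [D]} are excluded, because there $x$ is an algebraic
function of $v$, whereas (\ref{form}) has a nonzero residue. So
(\ref{pencil}) is a combination of two functions of the form B3, which are
affine functions of $v_1$ and $v_2$. The poles of (\ref{form}) single out
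the value $v=0$, so these functions are multiples of $v_1$ and $v_2$. Then
(\ref{pencil}) has no constant term, and $\lambda_0=0$. This contradiction
proves the first assertion of Theorem~\ref{T2}.

For the second, fix $0<\mu<1$ and a real $b\ne0$. Define $\xi(x)>0$ and
$0<\eta(y)<1$ by
$$
x=\arsinh\xi+2\arsinh\mu\xi,\qquad y=\arcsin\eta+2\arcsin\mu\eta ,
$$
and put
\begin{equation}\label{ex}
H=\frac{p_x^2+p_y^2+b\,\xi^{-2}}{\xi^{-2}+\eta^{-2}}.
\end{equation}
The metric is positive definite and the potential is not constant. Both
functions are of the form B3, with $r=2$ and $(n_0,n_1,n_2)=(0,1,2)$. By
Lemma~\ref{mer} the system is exceptional. Let
$\omega^2=L=p_x^2+(b-H)/\xi^2$, and put
\begin{align*}
Z={}&\bigl(\xi p_x+\omega\sqrt{1+\xi^2}\bigr)
     \bigl(\mu\xi p_x+\omega\sqrt{1+\mu^2\xi^2}\bigr)^2\\
 &\times\bigl(\eta p_y+\omega\sqrt{1-\eta^2}\bigr)
     \bigl(\mu\eta p_y+\omega\sqrt{1-\mu^2\eta^2}\bigr)^2 .
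\end{align*}
By (\ref{lad}), $X_1Z=\omega Z=-X_2Z$. The part of $Z$ odd in $\omega$,
divided by $\omega$, is thus an integral $F$ of order at most five. Its
derivative $\dot F$ is the even part of $Z$, which is nonzero. This
completes the proof of Theorem~\ref{T2}.

At $\mu=1$ the conformal factor in (\ref{ex}) becomes
$\sinh^{-2}(x/3)+\sin^{-2}(y/3)$. This is the Darboux space of type four, in
one of the coordinate systems of \cite{KKMW}.

\section{Conclusion}

Theorem~\ref{T1} lists every two-dimensional classical system that separates
in orthogonal coordinates and is superintegrable in some order. Taking $U=0$
gives all Liouville metrics with an additional polynomial integral, and in
particular all superintegrable surfaces of revolution.

The systems in a given space and given separable coordinates are found by
matching the coefficient of $E$ with the metric. In the coordinates adapted
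to their Killing vectors, the Darboux spaces of types one and two have the
conformal factors $x$ and $1+x^{-2}$, and belong to classes {\bf [C]} and
{\bf [D]}. Those of types three and four have the forms B2 and B1. In each
of them the second function $u_2$ is free within its class. At the other
extreme, for elliptic coordinates in the plane or on the sphere, $\lambda_1$
is $\cosh^2x$ or an elliptic function. By Lemma~\ref{mer}, neither occurs
outside class {\bf [A]}. So a potential that separates in elliptic
coordinates and is superintegrable in any order already has a second
quadratic integral.

Theorem~\ref{T2} gives the exact range of the observation made in
\cite{KKMW}, for separable systems. Coupling constant metamorphosis from
constant curvature accounts for all of them, in every order, except when
both separated equations are of the implicit form B3 and have branch points.

Two problems are not solved here. There are superintegrable systems with no
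quadratic integral, such as the one in \cite{PW2}, and we have not classified
them. Nor have we treated quantum systems, where for integrals of higher
order the potentials need not agree with the classical ones \cite{Gravel}.

\begin{thebibliography}{99}\small

\bibitem{Koenigs} G.~Koenigs, Sur les g\'eod\'esiques \`a int\'egrales
quadratiques, in G.~Darboux, {\em Le\c cons sur la th\'eorie g\'en\'erale des
surfaces}, Vol.~4, Chelsea, 1972.

\bibitem{KKW} E.~G.~Kalnins, J.~M.~Kress and P.~Winternitz,
Superintegrability in a two-dimensional space of nonconstant curvature,
{\em J. Math. Phys.} {\bf 43} (2002) 970.

\bibitem{KKMW} E.~G.~Kalnins, J.~M.~Kress, W.~Miller, Jr. and P.~Winternitz,
Superintegrable systems in Darboux spaces, {\em J. Math. Phys.} {\bf 44}
(2003) 5811.

\bibitem{HGDR} J.~Hietarinta, B.~Grammaticos, B.~Dorizzi and A.~Ramani,
Coupling-constant metamorphosis and duality between integrable Hamiltonian
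systems, {\em Phys. Rev. Lett.} {\bf 53} (1984) 1707.

\bibitem{BKM} C.~P.~Boyer, E.~G.~Kalnins and W.~Miller, Jr.,
St\"ackel-equivalent integrable Hamiltonian systems, {\em SIAM J. Math.
Anal.} {\bf 17} (1986) 778.

\bibitem{KKM} E.~G.~Kalnins, J.~M.~Kress and W.~Miller, Jr., Second order
superintegrable systems in conformally flat spaces. II, {\em J. Math. Phys.}
{\bf 46} (2005) 053510.

\bibitem{KKMP} E.~G.~Kalnins, J.~M.~Kress, W.~Miller, Jr. and S.~Post,
Structure theory for second order 2D superintegrable systems with
1-parameter potentials, {\em SIGMA} {\bf 5} (2009) 008.

\bibitem{MPW} W.~Miller, Jr., S.~Post and P.~Winternitz, Classical and
quantum superintegrability with applications, {\em J. Phys. A} {\bf 46}
(2013) 423001.

\bibitem{Gravel} S.~Gravel, Hamiltonians separable in Cartesian coordinates
and third-order integrals of motion, {\em J. Math. Phys.} {\bf 45} (2004)
1003.

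\bibitem{Marq} I.~Marquette, Classical ladder operators, polynomial Poisson
algebras, and classification of superintegrable systems, {\em J. Math.
Phys.} {\bf 53} (2012) 012901.

\bibitem{GKNN} F.~G\"ung\"or, \c S.~Kuru, J.~Negro and L.~M.~Nieto,
Heisenberg-type higher order symmetries of superintegrable systems separable
in Cartesian coordinates, {\em Nonlinearity} {\bf 30} (2017) 1788.

\bibitem{GT} Yu.~A.~Grigoriev and A.~V.~Tsiganov, On superintegrable systems
separable in Cartesian coordinates, {\em Phys. Lett. A} {\bf 382} (2018)
2092.

\bibitem{TTW} F.~Tremblay, A.~V.~Turbiner and P.~Winternitz, An infinite
family of solvable and integrable quantum systems on a plane, {\em J. Phys.
A} {\bf 42} (2009) 242001.

\bibitem{PW} S.~Post and P.~Winternitz, An infinite family of superintegrable
deformations of the Coulomb potential, {\em J. Phys. A} {\bf 43} (2010)
222001.

\bibitem{EWY} A.~M.~Escobar-Ruiz, P.~Winternitz and \.I.~Yurdu\c sen, General
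$N$th-order superintegrable systems separating in polar coordinates,
{\em J. Phys. A} {\bf 51} (2018) 40LT01.

\bibitem{GG} C.~Gonera and J.~Gonera, New superintegrable models on spaces of
constant curvature, {\em Ann. Phys.} {\bf 413} (2020) 168052.

\bibitem{Perlick} V.~Perlick, Bertrand spacetimes, {\em Class. Quantum Grav.}
{\bf 9} (1992) 1009.

\bibitem{MS} V.~S.~Matveev and V.~V.~Shevchishin, Two-dimensional
superintegrable metrics with one linear and one cubic integral, {\em J. Geom.
Phys.} {\bf 61} (2011) 1353.

\bibitem{Valent} G.~Valent, Superintegrable models on Riemannian surfaces of
revolution with integrals of any integer degree (I), {\em Regul. Chaotic
Dyn.} {\bf 22} (2017) 319.

\bibitem{DMPS} H.~R.~Dullin, V.~S.~Matveev, G.~P.~Palshin and S.~Scapucci,
Rotationally symmetric Zoll metrics with a cubic integral, arXiv:2609.31481.

\bibitem{Tsiganov} A.~V.~Tsiganov, Addition theorems and the Drach
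superintegrable systems, {\em J. Phys. A} {\bf 41} (2008) 335204.

\bibitem{KMP} E.~G.~Kalnins, W.~Miller, Jr. and G.~S.~Pogosyan,
Superintegrability and higher-order constants for classical and quantum
systems, {\em Phys. Atomic Nuclei} {\bf 74} (2011) 914.

\bibitem{Matveev} V.~S.~Matveev, Real analyticity of 2-dimensional
superintegrable metrics and solution of two Bolsinov--Kozlov--Fomenko
conjectures, {\em Regul. Chaotic Dyn.} {\bf 30} (2025) 677.

\bibitem{Thompson} G.~Thompson, Killing tensors in spaces of constant
curvature, {\em J. Math. Phys.} {\bf 27} (1986) 2693.

\bibitem{PW2} S.~Post and P.~Winternitz, A nonseparable quantum
superintegrable system in 2D real Euclidean space, {\em J. Phys. A} {\bf 44}
(2011) 162001.

\end{thebibliography}
\end{document}
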